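\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\ip}{\,\lrcorner\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bdel}{\boldsymbol{\delta}}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sharp eigenvalue estimates for differential forms\\ on manifolds with $p$-convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Consider compact Riemannian $n$-manifolds whose curvature operator is at least $K\geq0$ and whose boundary has $p$-curvatures at least $pH_0>0$. We prove that the geodesic ball of curvature $K$ and mean curvature $H_0$ is the unique minimizer of the first absolute eigenvalue of the Hodge Laplacian on $p$-forms. This holds in every degree, provided that for $p=n-1\geq 2$ the boundary assumption is made on the $(n-2)$-curvatures. For $K=0$ we prove the same for the Robin Laplacian on $p$-forms: for all parameters $\tau$ if $2p\leq n+1$, and for $\tau\geq(p+1)H_0$ in the other degrees. The optimal constant is then given by the first root of an explicit equation in Bessel functions. As an application, the ball has the lowest Maxwell frequency among all cavities with a given positive lower bound on the principal curvatures.
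\end{abstract}

\noindent{\small{\it Mathematics Subject Classification} (2020): 58J50, 35P15, 53C21, 53C24, 33C10.}

\noindent{\small{\it Keywords}: Hodge Laplacian, Robin Laplacian, Eigenvalue comparison, $p$-convexity, Bessel functions.}

\section{Introduction}

Let $(M^n,g)$, $n\geq2$, be a compact connected Riemannian manifold with nonempty smooth boundary and inward unit normal $\nu$. For $1\leq p\leq n-1$ and $\tau\geq0$, we consider on $p$-forms the problem
\begin{equation}\label{eq:robin}
\left\{\begin{array}{ll}
(d\delta+\delta d)\omega=\lambda\omega&\text{on }M,\\
\nu\ip\omega=0,\quad \nu\ip d\omega=\tau\omega&\text{on }\partial M,
\end{array}\right.
\end{equation}
and denote its first eigenvalue by $\lambda_{1,p}(\tau,M)$. For $\tau=0$ this is the absolute problem of Hodge theory. For $\tau>0$ it is the Robin problem introduced by F.~El Chami, N.~Ginoux and G.~Habib \cite{EGH}. Our purpose is to find the smallest value that $\lambda_{1,p}(\tau,M)$ can take under lower bounds on the curvature operator of $M$ and on the $p$-curvatures of $\partial M$, that is, on the sums of $p$ principal curvatures.

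\medskip
For functions, the corresponding question is well understood. Under lower bounds on the Ricci and mean curvatures, a geodesic ball minimizes the first Dirichlet eigenvalue (A.~Kasue \cite{K2}) and the first Robin eigenvalue (A.~Savo \cite{S2}, see also \cite[Cor. 3.8]{EGH}). For forms, the classical result is the estimate of S.~Gallot and D.~Meyer \cite{GM}. If the curvature operator is at least $K>0$, it gives the lower bound $p(n-p+1)K$ for $p\leq n/2$. P.~Guerini and A.~Savo \cite[Rem. 2.2]{GS} extended it to the absolute problem with nonnegative $p$-curvatures, and T.-K.~A.~Chow, J.~Koh and S.~Y.~Wu \cite{CKW} recently showed that only the hemisphere attains it. This bound does not detect strict convexity of the boundary, and it is void for Euclidean domains.

\medskip
When the $p$-curvatures are at least $\sigma_p>0$, Guerini and Savo \cite[Sec. 3]{GS} bounded the first absolute eigenvalue of a Euclidean domain below by $\sigma_p^2/8$. For nonnegative curvature operator, it is shown in \cite[Thm. 5.5, Cor. 5.7]{EGH} that $\lambda_{1,p}(\tau,M)$ exceeds half of the first scalar Robin eigenvalue of the Euclidean ball of mean curvature $\sigma_p/p$. Both inequalities are strict on every manifold. For convex bodies, A.~Savo \cite{S1} determined the first absolute eigenvalue up to dimensional constants. Estimates attained by the ball were obtained for operators acting on the forms of $\partial M$, by S.~Raulot and A.~Savo \cite{RS1,RS2} and by C.~Xiong \cite{X}. We know of no such estimate in the literature for \eqref{eq:robin}.

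\medskip
Our first main result, Theorem \ref{thm:absolute}, concerns the absolute problem. Let $K\geq0$ and $H_0>0$, and let $B$ be the geodesic ball of mean curvature $H_0$ in the simply connected space of curvature $K$. If the curvature operator of $M$ is at least $K$ and $\sigma_p\geq pH_0$, then
$$\lambda_{1,p}(0,M)\geq\lambda_{1,p}(0,B),$$
with equality only if $M$ is isometric to $B$. The same holds on closed $p$-forms, where the eigenvalue of $B$ is the Gallot-Meyer constant $p(n-p+1)K$ plus the first scalar Robin eigenvalue, with parameter $pH_0$, of the corresponding ball of dimension $n+2$. In $\R^3$, this gives the optimal lower bound for the first frequency of a uniformly convex electromagnetic cavity (Corollary \ref{cor:maxwell}).

\medskip
Our second main result, Theorem \ref{thm:robin}, is the optimal form of the estimate in \cite{EGH}. For $K=0$ it states that
$$\lambda_{1,p}(\tau,M)\geq\lambda_{1,p}(\tau,B)=H_0^2k^2,$$
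where $k$ is the first positive root of
\begin{equation}\label{eq:secular}
J_{\frac n2}(k)\left(kJ_{\frac n2+1}(k)-pJ_{\frac n2}(k)\right)=\frac{\tau}{H_0}\,J_{\frac n2-1}(k)\,J_{\frac n2+1}(k).
\end{equation}
Equality again characterizes the ball.

\medskip
These statements come with two restrictions. In the degree $p=n-1\geq2$, both require the bound $\sigma_{n-2}\geq(n-2)H_0$ instead of a bound on the mean curvature. Moreover, the Robin comparison is not proved when $2p>n+1$ and $0<\tau<(p+1)H_0$, a case which does not occur for $n\leq3$. We do not know whether these restrictions are necessary.

\medskip
The estimates in \cite{GS,EGH} come from a scalar inequality for $|\omega|^2$. This loses information already on the ball, where the tangential and normal parts of a first eigenform have different radial profiles. We use the first eigenforms of the ball as a frame, transfer their covariant derivative to $M$ through the distance to the boundary, and compare $\nabla\omega$ with it. This is a matrix version of the classical ground state substitution; for matrix weights in spectral gap estimates, see \cite{ABJ}. The resulting first order terms are not a divergence, but they become one once the Bochner formula is multiplied by a weight solving a singular differential equation. Weighted Reilly formulas go back to G.~Qiu and C.~Xia \cite{QX}. The idea of combining them with a Pohozaev identity and Hessian comparison is due to C.~Xia and C.~Xiong \cite{XX}, and was extended to forms in \cite{X}; those papers treat Steklov problems, with a quadratic weight vanishing on the boundary. What is new here is the construction of the weight, which is larger than $1$, and the inequalities of Lemma \ref{lem:weights}, which allow us to work under mere $p$-convexity.

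\medskip
Section \ref{s:prelim} fixes the notation and collects the properties of the distance function. The eigenforms of the ball and the weight are constructed in Section \ref{s:ball}, and the main integral inequality is proved in Section \ref{s:ineq}. It is applied to the absolute problem in Section \ref{s:abs} and to the Robin problem in Section \ref{s:robin}. The appendix contains what we need on radial eigenfunctions and Bessel functions.

\section{Preliminaries}\label{s:prelim}

We fix $p\in\{1,\ldots,n-1\}$, $K\geq0$ and $H_0>0$, and set $q:=n-p$. Let $s(r):=\sin(r\sqrt K)/\sqrt K$, with $s(r):=r$ if $K=0$, and let $h:=s'/s$. Thus $h'=-(K+h^2)=-s^{-2}$. The ball $B$ has radius $R$, the first positive number with $h(R)=H_0$.

Let $II:=-\nabla\nu$ be the Weingarten map, and let $\sigma_k$ be the minimum over $\partial M$ of the sum of its $k$ smallest eigenvalues. Put $p_*:=n-2$ if $p=n-1\geq2$, and $p_*:=p$ otherwise. Our standing assumption is
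\begin{equation}\label{eq:hyp}
\text{the curvature operator of $M$ is at least $K$,}\qquad\sigma_{p_*}\geq p_*H_0.\tag{$\mathrm{C}_p$}
\end{equation}
Since $\sigma_k/k$ is nondecreasing, it implies $\sigma_k\geq kH_0$ for all $k\geq p_*$. The curvature operator will enter only through two consequences: the sectional curvature is at least $K$, and the curvature term of the Bochner formula $d\delta+\delta d=\nabla^*\nabla+W^{[p]}$ satisfies $W^{[p]}\geq pqK$, see \cite{GM}.

The problem \eqref{eq:robin} is elliptic and self-adjoint, its eigenforms are smooth, and
\begin{equation}\label{eq:var}
\lambda_{1,p}(\tau,M)=\min_{\omega\neq0,\ \nu\lrcorner\omega=0}\frac{\int_M(|d\omega|^2+|\delta\omega|^2)\,d\mu_g+\tau\int_{\partial M}|\omega|^2d\mu_g}{\int_M|\omega|^2d\mu_g},
\end{equation}
see \cite{Sch} and \cite[Thm. 5.2, Prop. 5.3]{EGH}.

We identify vectors with $1$-forms. For $T\in T^*M\otimes\Lambda^pT^*M$ and an orthonormal basis $(e_j)$, let $\bd T:=\sum_je_j\wedge T_{e_j}$ and $\bdel T:=-\sum_je_j\ip T_{e_j}$. Then $\bd\nabla\omega=d\omega$ and $\bdel\nabla\omega=\delta\omega$, and by \cite{GM}
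\begin{equation}\label{eq:GM}
|T|^2\geq\frac{|\bd T|^2}{p+1}+\frac{|\bdel T|^2}{q+1}.
\end{equation}
A symmetric endomorphism $L$ acts on $p$-forms by $L^{[p]}\omega:=\sum_je_j\wedge(Le_j\ip\omega)$. The eigenvalues of $L^{[p]}$ are the sums of $p$ eigenvalues of $L$. To a $p$-form $\omega$ we associate the vector field $Y$ defined by
$$\langle Y,v\rangle:=\langle v\wedge\omega,d\omega\rangle-\langle v\ip\omega,\delta\omega\rangle-\langle\nabla_v\omega,\omega\rangle.$$
The Bochner formula then reads
\begin{equation}\label{eq:bochner}
\dv\,Y=|d\omega|^2+|\delta\omega|^2-|\nabla\omega|^2-\langle W^{[p]}\omega,\omega\rangle.
\end{equation}

Let $\rho$ be the distance to $\partial M$, and put $r:=R-\rho$ and $N:=\nabla r$. Along the boundary, $N=-\nu$. Under \eqref{eq:hyp}, the Ricci curvature is at least $(n-1)K$ and the mean curvature is at least $H_0$. By Kasue's theorem \cite[Thm. A]{K1}, we therefore have $r>0$ on $M$, unless $M$ is isometric to $B$, in which case $r$ is the distance to the center. The function $r$ is smooth off the cut locus, a closed null set disjoint from $\partial M$. The points outside the cut locus are called regular. Moreover, $r$ is locally semiconvex in the interior of $M$, see \cite{MM}. At regular points we set
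$$S:=\nabla^2r-h(r)(\mathrm{Id}-N\otimes N),$$
so that $SN=0$.

\begin{lem}\label{lem:comp}
Assume \eqref{eq:hyp}. For $k\geq p_*$, every sum of $k$ eigenvalues of $S$ on $N^\perp$ is nonnegative. In particular, $\tr S\geq0$. If $p,q\geq2$, every sum of $p-1$ of these eigenvalues is at least $-\tr S$.
\end{lem}

\begin{proof}
Along a minimizing geodesic from $\partial M$, the endomorphism $L=\nabla^2r$ satisfies $\nabla_{\partial_\rho}L=L^2+\mathrm{Rm}(\cdot,N)N$, with $L=II$ at $\rho=0$. For parallel orthonormal fields $E_1,\ldots,E_k$ orthogonal to $N$, the function $u=\frac1k\sum_i\langle LE_i,E_i\rangle$ thus satisfies $\partial_\rho u\geq u^2+K$ and $u(0)\geq H_0$. Hence $u\geq h(R-\rho)$, which is the first claim.

Now let $p,q\geq2$, so that $p_*=p$, and let $t$ be a sum of $p-1$ eigenvalues. Adding any of the $q$ remaining eigenvalues to $t$ gives a nonnegative number. Summing these inequalities yields $(q-1)t+\tr S\geq0$, so $t\geq-\tr S$.
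\end{proof}

By semiconvexity, the distributional Hessian of $r$ is a matrix-valued measure with nonnegative singular part. Consequently,
\begin{equation}\label{eq:m}
m:=\dv\,N-(n-1)h(r)\,d\mu_g
\end{equation}
is a nonnegative Radon measure on $\{0<r<R\}$, with absolutely continuous part $\tr S\,d\mu_g$.

\section{Laplacian on the model ball}\label{s:ball}

In this section and the next, we fix a parameter $\eps\in[0,1)$ with $\eps K=0$. The value $\eps=0$ will give the absolute problem, and the values $\eps>0$ the Robin problem with $K=0$. We set
$$\kappa:=p+\eps q\in[p,n),\qquad\eta:=1+\eps.$$
Let $\Lambda(\kappa)$ be the first scalar Robin eigenvalue, with parameter $\kappa H_0$, of the ball of radius $R$ in the $(n+2)$-dimensional space of curvature $K$. Its positive eigenfunction $f$ satisfies
\begin{equation}\label{eq:f}
f''+(n+1)hf'+\Lambda f=0,\qquad f(0)=1,\qquad f'(R)=-\kappa H_0f(R).
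\end{equation}
We put $\gamma:=-f'/f$ and
$$\lambda:=\Lambda(\kappa)+p(q+1)K.$$
By \eqref{eq:f} and Lemma \ref{lem:gamma} in the appendix, we have on $(0,R]$
\begin{equation}\label{eq:gamma}
\Lambda=\gamma'+(n+1)h\gamma-\gamma^2,\qquad 0<h\gamma<\gamma'\leq\gamma^2+\frac{K+h^2}{h}\,\gamma.
\end{equation}
In particular, $\gamma$ and $\gamma/h$ increase, and $\kappa h-\gamma$ is positive on $(0,R)$ with a simple zero at $R$.

The tangential and normal profiles of the eigenforms will be
$$\alpha:=f(\kappa-\eps s\gamma),\qquad\beta:=fs(\kappa h-\gamma).$$
Here $\alpha>0$ on $[0,R]$, while $\beta>0$ on $[0,R)$ and $\beta(R)=0$. We define
\begin{equation}\label{eq:xyCD}
x:=h-\frac{\beta}{s\alpha},\qquad y:=\frac{\alpha}{s\beta}-h,\qquad C:=qy-\frac{\beta'}{\beta},\qquad D:=-px-\frac{\alpha'}{\alpha}.
\end{equation}
Using $(fs\gamma)'=f(\Lambda s-ns'\gamma)$ and the fact that $s'=1$ when $\eps>0$, one finds
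\begin{equation}\label{eq:explicit}
x=\frac{(1-\eps)\gamma}{\kappa-\eps s\gamma},\qquad y=\frac{\kappa K+(1-\eps)h\gamma}{\kappa h-\gamma},\qquad C\beta=\lambda sf,\qquad D\alpha=\eps\lambda sf.
\end{equation}
These four functions are smooth on $[0,R)$, and $x$ and $D$ are smooth up to $R$. On $(0,R)$ we have $x,y>0$ and $C>D\geq0$. We set
$$\tau_\eps:=D(R).$$
Thus $\tau_0=0$, and $\tau_\eps=\frac{\eps\lambda}{(1-\eps)\kappa H_0}$ if $K=0$. Since $(sf)'=f(s'-s\gamma)$, the last two formulas in \eqref{eq:explicit} give
\begin{equation}\label{eq:eigen}
\begin{aligned}
(D\alpha)'+(q-1)hD\alpha+\frac ps\,C\beta&=\lambda\alpha,\\
(C\beta)'+(p-1)hC\beta+\frac qs\,D\alpha&=\lambda\beta.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:ball}
The number $\lambda$ is an eigenvalue of \eqref{eq:robin} on $B$ for $\tau=\tau_\eps$. If $\eps=0$, it has a closed eigenform.
\end{prop}

\begin{proof}
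Let $\xi\neq0$ be a constant $p$-form on $\R^n$ and let $z$ be the position vector. Denote by $\xi_0$ and $\psi$ the pull-backs of $\xi$ and $z\ip\xi$ to the unit sphere. On the sphere, $d\psi=p\xi_0$ and $\delta\xi_0=q\psi$. In polar coordinates on $B$, put
$$E_1=s^p\xi_0,\qquad E_2=s^{p-1}dr\wedge\psi,\qquad E_-=s^{p-1}\psi,\qquad E_+=s^pdr\wedge\xi_0.$$
The form $\omega:=\alpha E_1+\beta E_2$ is smooth at the center, because $\alpha$ and $\beta$ are smooth even functions with $\alpha(0)=\beta(0)$. The formulas for $d$ and $\delta$ on a warped product give
\begin{align*}
d\omega&=\Big(\alpha'+ph\alpha-\frac{p\beta}s\Big)E_+=-D\alpha E_+,\\
\delta\omega&=\Big(\frac{q\alpha}s-\beta'-qh\beta\Big)E_-=C\beta E_-,
\end{align*}
and, for any function $u(r)$,
\begin{align*}
d(uE_-)&=\frac{pu}sE_1+(u'+(p-1)hu)E_2,\\
\delta(uE_+)&=-(u'+(q-1)hu)E_1-\frac{qu}sE_2.
\end{align*}
Hence \eqref{eq:eigen} means that $(d\delta+\delta d)\omega=\lambda\omega$. The boundary conditions follow from $\beta(R)=0$ and $D(R)=\tau_\eps$. Finally, $D=0$ if $\eps=0$.
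\end{proof}

Equations \eqref{eq:xyCD} and \eqref{eq:eigen} can be rewritten as the system
\begin{equation}\label{eq:riccati}
\begin{aligned}
K+h^2&=(h-x)(h+y),\\
x'&=(h-x)\big(C-D-px-(q+1)y\big),\\
y'&=(h+y)\big(C-D-(p+1)x-qy\big),\\
D'&=\lambda-p(h-x)C+D^2+pxD-(q-1)hD,\\
C'&=\lambda-q(h+y)D+C^2-qyC-(p-1)hC.
\end{aligned}
\end{equation}
The weight $V$ for the Bochner formula will be a solution of
\begin{equation}\label{eq:V}
V'=(V-1)(C+D)-V(y-x).
\end{equation}
Given $V$, we define
\begin{equation}\label{eq:ab}
a_1:=D+pVx,\qquad a_2:=C-qVy,\qquad 2b:=V(x+y)-(V-1)(C-D).
\end{equation}
By \eqref{eq:V}, we also have
\begin{equation}\label{eq:b}
2b=2Vx+2(V-1)D-V'=2Vy-2(V-1)C+V'.
\end{equation}
Finally, let
$$\theta_0:=\frac{(1-\eps)\kappa(K+H_0^2)}{\lambda}.$$
At $r=R$, \eqref{eq:gamma} gives
\begin{equation}\label{eq:Lambdabound}
\Lambda(\kappa)>\kappa(n+2-\kappa)H_0^2.
\end{equation}
Since $n+2-\kappa\geq(1-\eps)(q+2)$, it follows that
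\begin{equation}\label{eq:theta0}
\theta_0<\frac1{q+1}\quad\text{in all cases},\qquad\theta_0<\frac1{q+2}\quad\text{if }K=0.
\end{equation}

\begin{lem}\label{lem:weights}
Equation \eqref{eq:V} has a solution $V>1$, smooth on $[0,R)$ and continuous on $[0,R]$, with the following properties.
\begin{enumerate}[(a)]
\item The function $\zeta:=1-1/V$ satisfies $\zeta<\theta_0$ on $[0,R)$.
\item On $(0,R)$, we have $a_1>0$, $b\geq0$ and $a_2>2b$. If $p,q\geq2$, then $a_2>4b$.
\item On $(0,R)$, we have
\begin{align*}
a_1'+(n-1)ha_1+2phb+pqKV-V\big[(D+px)^2+px^2\big]+(V-1)D^2&=\lambda,\\
a_2'+(n-1)ha_2-2qhb+pqKV-V\big[(C-qy)^2+qy^2\big]+(V-1)C^2&=\lambda.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
(a) From \eqref{eq:explicit}, treating the cases $K=0$ and $\eps=0$ separately, we obtain
\begin{equation}\label{eq:thetas}
\begin{gathered}
\theta:=\frac{y-x}{C+D}=\frac{(1-\eps)^2(\kappa^2K+\gamma^2)}{\lambda(\eta\kappa-2\eps s\gamma)},\\
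\bar\zeta:=\frac{x+y}{C-D}=\frac{\kappa^2K+2\kappa h\gamma-\eta\gamma^2}{\kappa\lambda},\qquad x+\bar\zeta D=\frac{\eta\gamma}{\kappa}.
\end{gathered}
\end{equation}
The function $\theta$ is nonnegative and strictly increasing, and $\theta(R)=\bar\zeta(R)=\theta_0<1$. With $\ell:=(C+D)(1-\theta)$, Equation \eqref{eq:V} becomes $V'=\ell V-(C+D)$. We take the solution
$$V(r):=\int_r^R\frac{1}{1-\theta(t)}\;\ell(t)\exp\Big(-\int_r^t\ell\Big)\,dt.$$
Since $C$ has a simple pole at $R$, we have $\int_r^R\ell=\infty$. Therefore $V(r)$ is an average of $1/(1-\theta)$ over $[r,R]$. It follows that $\theta<\zeta<\theta_0$ on $[0,R)$, and that $V$ extends continuously to $R$ with $\zeta(R)=\theta_0$. Note also that
$$V'=V(C+D)(\zeta-\theta)\geq0.$$

(b) The inequality $a_1>0$ is clear. Since $2b=V(C-D)(\bar\zeta-\zeta)$, the inequality $b\geq0$ means that $\zeta\leq\bar\zeta$. We first show that
\begin{equation}\label{eq:barrier}
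\bar\zeta<1\qquad\text{and}\qquad\bar\zeta'\leq\frac{2\eta\gamma}{\kappa}(1-\bar\zeta).
\end{equation}
By \eqref{eq:gamma} and \eqref{eq:thetas},
$$\lambda(1-\bar\zeta)=\gamma'+pqK+P,\qquad P:=(n-1)h\gamma-\Big(1-\frac\eta\kappa\Big)\gamma^2.$$
As $\eta\leq\kappa$ and $\gamma\leq\kappa h$, we have $P\geq(n-1-\kappa+\eta)h\gamma>0$. Hence $\bar\zeta<1$. Next,
$$\tfrac12\kappa\lambda\bar\zeta'=(\kappa h-\eta\gamma)\gamma'-\kappa(K+h^2)\gamma,$$
so the second inequality in \eqref{eq:barrier} follows from
$$(\kappa h-2\eta\gamma)\gamma'-\kappa(K+h^2)\gamma\leq\eta\gamma P.$$
This is obvious where $\kappa h\leq2\eta\gamma$. Elsewhere, the upper bound for $\gamma'$ in \eqref{eq:gamma} shows that the left-hand side is at most
$$\gamma^2(\kappa h-2\eta\gamma-2\eta h)\leq\eta\gamma^2\big((n-1)h-\gamma\big)\leq\eta\gamma P,$$
where we used $\kappa\leq\eta(n+1)$. This proves \eqref{eq:barrier}.

Consider now $G:=V(\bar\zeta-\zeta)=1-(1-\bar\zeta)V$. By \eqref{eq:thetas},
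$$(C+D)(\bar\zeta-\theta)=2(x+\bar\zeta D)=\frac{2\eta\gamma}\kappa.$$
Thus $V'=\frac{2\eta\gamma}{\kappa}V-(C+D)G$, and \eqref{eq:barrier} gives
$$G'=V\Big(\bar\zeta'-\frac{2\eta\gamma}{\kappa}(1-\bar\zeta)\Big)+(1-\bar\zeta)(C+D)G\leq(1-\bar\zeta)(C+D)G.$$
If $G$ were negative at some point, it would decrease from that point on, contradicting $G(R)=0$. Hence $\zeta\leq\bar\zeta$ and $b\geq0$.

For the remaining inequalities, we write
$$a_2-2b=V\big(C-(q+1)y-x-\zeta D\big).$$
We have $x+\zeta D\leq x+\bar\zeta D=\eta\gamma/\kappa$. Moreover, $\Lambda>(n+2)h\gamma-\gamma^2$ and $n+2-(q+1)(1-\eps)=\kappa+\eta$, so that
$$C-(q+1)y=\frac{\Lambda-(q+1)(1-\eps)h\gamma}{\kappa h-\gamma}>\gamma+\frac{\eta h\gamma}{\kappa h-\gamma}>\gamma+\frac{\eta\gamma}\kappa.$$
Therefore $a_2-2b>V\gamma>0$. On the other hand, \eqref{eq:b} and $V'\geq0$ give
$$2b\leq2V(x+\zeta D)\leq\frac{2\eta}{\kappa}V\gamma.$$
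If $p,q\geq2$, then $\kappa\geq2\eta$, and hence $2b\leq V\gamma<a_2-2b$.

(c) In the first identity, insert $a_1=D+pVx$, the first expression for $2b$ in \eqref{eq:b}, and the equation for $D'$. The left-hand side minus $\lambda$ becomes
$$p(h-x)\big[(2V-1)D-C-V'\big]+pV\big[x'+(n+1)hx-(p+1)x^2+qK\big].$$
The first line of \eqref{eq:riccati} says that $K+hx=(h-x)y$. Together with the equation for $x'$, it shows that the second bracket equals $(h-x)(C-D+x-y)$. The whole expression is thus
$$p(h-x)\big[(V-1)(C+D)-V(y-x)-V'\big]=0.$$
The substitution $(p,q,x,y,C,D)\mapsto(q,p,-y,-x,D,C)$ preserves \eqref{eq:riccati} and \eqref{eq:V}, exchanges $a_1$ and $a_2$, and changes the sign of $b$. It turns the first identity into the second.
\end{proof}

\section{An integral inequality for differential forms}\label{s:ineq}

We now transfer the functions of Section \ref{s:ball} to $M$ by composing them with $r=R-\rho$. All our eigenvalue estimates follow from the next statement.

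\begin{thm}\label{thm:main}
Assume \eqref{eq:hyp}, and let $\omega\not\equiv0$ be a smooth $p$-form with $\nu\ip\omega=0$ on $\partial M$. Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $\eps=0$ and $d\omega=0$;
\item $\theta_0\leq\frac1{p+1}$.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
\int_M\big(|d\omega|^2+|\delta\omega|^2\big)d\mu_g+\tau_\eps\int_{\partial M}|\omega|^2d\mu_g\geq\lambda\int_M|\omega|^2d\mu_g.
\end{equation}
The inequality is strict unless $M$ is isometric to $B$.
\end{thm}

\begin{proof}
$\bullet$ Step 1: a pointwise identity. We work at a regular point with $0<r<R$, in an orthonormal basis $e_1,\ldots,e_{n-1},e_n=N$. The index $i$ runs from $1$ to $n-1$. We split $\omega=\omega^\top+\omega^\perp$, where $\omega^\perp:=N\wedge(N\ip\omega)$, and define $A\omega\in T^*M\otimes\Lambda^pT^*M$ by
\begin{align*}
A_N\omega&:=-(D+px)\,\omega^\top-(C-qy)\,\omega^\perp,\\
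A_{e_i}\omega&:=-x\,N\wedge(e_i\ip\omega)-y\,e_i\wedge(N\ip\omega).
\end{align*}
This definition is modelled on the covariant derivative of the eigenforms of Proposition \ref{prop:ball}. From $\sum_ie_i\wedge(e_i\ip\omega^\top)=p\,\omega^\top$ and $\sum_ie_i\ip(e_i\wedge(N\ip\omega))=q\,N\ip\omega$, we get
\begin{equation}\label{eq:dA}
\bd A\omega=-D\,N\wedge\omega,\qquad\bdel A\omega=C\,N\ip\omega.
\end{equation}
Consider the quadratic form
$$Q(T):=V|T|^2-(V-1)\big(|\bd T|^2+|\bdel T|^2\big),$$
and write $Q(\cdot,\cdot)$ for its polarization. Then
\begin{equation}\label{eq:QA}
\begin{aligned}
Q(A\omega)={}&\Big(V\big[(D+px)^2+px^2\big]-(V-1)D^2\Big)|\omega^\top|^2\\
&+\Big(V\big[(C-qy)^2+qy^2\big]-(V-1)C^2\Big)|\omega^\perp|^2.
\end{aligned}
\end{equation}
Multiplying \eqref{eq:bochner} by $V$ gives
\begin{equation}\label{eq:wb}
|d\omega|^2+|\delta\omega|^2=Q(\nabla\omega)+V\langle W^{[p]}\omega,\omega\rangle+\dv(VY)-V'\langle Y,N\rangle.
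\end{equation}
Put
$$X_1:=\sum_i\langle\nabla_{e_i}\omega,N\wedge(e_i\ip\omega)\rangle,\qquad X_2:=\sum_i\langle\nabla_{e_i}\omega,e_i\wedge(N\ip\omega)\rangle.$$
Then
\begin{gather*}
\langle d\omega,N\wedge\omega\rangle=\langle\nabla_N\omega,\omega^\top\rangle-X_1,\qquad\langle\delta\omega,N\ip\omega\rangle=-\langle\nabla_N\omega,\omega^\perp\rangle-X_2,
\end{gather*}
and therefore $\langle Y,N\rangle=X_2-X_1$. With \eqref{eq:dA}, we also obtain
\begin{align*}
Q(\nabla\omega,A\omega)={}&-a_1\langle\nabla_N\omega,\omega^\top\rangle-a_2\langle\nabla_N\omega,\omega^\perp\rangle\\
&-\big(Vx+(V-1)D\big)X_1-\big(Vy-(V-1)C\big)X_2.
\end{align*}
By \eqref{eq:b}, it follows that
\begin{equation}\label{eq:I1}
2Q(\nabla\omega,A\omega)-V'\langle Y,N\rangle=-I_1,
\end{equation}
where
$$I_1:=2a_1\langle\nabla_N\omega,\omega^\top\rangle+2a_2\langle\nabla_N\omega,\omega^\perp\rangle+2b(X_1+X_2).$$
The equation for $V$ was chosen so that $X_1$ and $X_2$ have the same coefficient here. This makes $I_1$ a divergence up to terms of order zero. Indeed, for a tangent vector $v$, set
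\begin{gather*}
\varphi(v):=a_1\big(|\omega|^2-|v\ip\omega|^2\big)+(a_2-2b)|v\ip\omega|^2,\\
\mathcal Z(v):=\varphi(v)\,v+2b\sum_{j=1}^n\langle v\ip\omega,e_j\ip\omega\rangle e_j,
\end{gather*}
and let $Z:=\mathcal Z(N)$. Then $\langle Z,N\rangle=a_1|\omega^\top|^2+a_2|\omega^\perp|^2$. For a symmetric endomorphism $L$ with $LN=0$, the differential of $\mathcal Z$ in the variable $v$ at $N$ satisfies
\begin{equation}\label{eq:DZ}
\tr\big(\partial_v\mathcal Z\circ L\big)=\varphi(N)\,\tr L+2b\langle L^{[p]}\omega,\omega\rangle.
\end{equation}
Differentiating in turn $\omega$, the radial coefficients and $N$, we find $\dv\,Z=I_1+I_0$, with
$$I_0:=a_1'|\omega^\top|^2+a_2'|\omega^\perp|^2+\varphi(N)\,\tr\nabla^2r+2b\langle(\nabla^2r)^{[p]}\omega,\omega\rangle.$$
Insert $\nabla^2r=h(\mathrm{Id}-N\otimes N)+S$ in $I_0$. By \eqref{eq:QA} and Lemma \ref{lem:weights}(c),
\begin{equation}\label{eq:I0}
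I_0-Q(A\omega)+pqKV|\omega|^2=\lambda|\omega|^2+\mathcal S,
\end{equation}
where
$$\mathcal S:=\varphi(N)\,\tr S+2b\langle S^{[p]}\omega,\omega\rangle.$$
Finally, let $T:=\nabla\omega-A\omega$, and expand $Q(\nabla\omega)=Q(T)+2Q(\nabla\omega,A\omega)-Q(A\omega)$ in \eqref{eq:wb}. With \eqref{eq:I1} and \eqref{eq:I0}, we arrive at
\begin{equation}\label{eq:identity}
\begin{aligned}
|d\omega|^2+|\delta\omega|^2-\lambda|\omega|^2={}&Q(T)+V\big(\langle W^{[p]}\omega,\omega\rangle-pqK|\omega|^2\big)\\
&+\mathcal S+\dv(VY-Z).
\end{aligned}
\end{equation}

\medskip\noindent
$\bullet$ Step 2: signs at regular points. We have $Q(T)=V\big(|T|^2-\zeta(|\bd T|^2+|\bdel T|^2)\big)$. In case (i), $D=0$, so $\bd T=0$ by \eqref{eq:dA}. In case (ii), $\theta_0\leq\frac{1}{p+1}$. In both cases, \eqref{eq:GM} and \eqref{eq:theta0} give $\theta_0(|\bd T|^2+|\bdel T|^2)\leq|T|^2$. Hence
\begin{equation}\label{eq:Qpos}
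Q(T)\geq c_0|T|^2,\qquad c_0:=V\Big(1-\frac{\zeta}{\theta_0}\Big),
\end{equation}
and $c_0>0$ on $[0,R)$ by Lemma \ref{lem:weights}(a). The Weitzenb\"ock term in \eqref{eq:identity} is nonnegative. Next, since $SN=0$,
\begin{align*}
\mathcal S={}&a_1\,\tr S\,|\omega^\top|^2+2b\langle S^{[p]}\omega^\top,\omega^\top\rangle\\
&+(a_2-2b)\,\tr S\,|\omega^\perp|^2+2b\langle S^{[p-1]}(N\ip\omega),N\ip\omega\rangle.
\end{align*}
We apply Lemma \ref{lem:comp}. On the forms over $N^\perp$, we have $S^{[p]}\geq0$. The operator $S^{[p-1]}$ vanishes if $p=1$, is nonnegative if $p=n-1\geq2$, and is at least $-\tr S$ if $p,q\geq2$. Let $a_0:=\min(a_1,a_2-4b)$ if $p,q\geq2$, and $a_0:=\min(a_1,a_2-2b)$ otherwise. By Lemma \ref{lem:weights}(b), $a_0$ is positive and continuous on $(0,R)$, and
\begin{equation}\label{eq:Spos}
\mathcal S\geq a_0\,\tr S\,|\omega|^2.
\end{equation}

\medskip\noindent
$\bullet$ Step 3: the cut locus. The field $VY$ is locally Lipschitz on $\{0<r<R\}$, but $Z$ is in general discontinuous. We claim that its distributional divergence is a measure whose singular part satisfies
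\begin{equation}\label{eq:sing}
(\dv\,Z)^s\geq a_0|\omega|^2m^s,
\end{equation}
where $m^s=(\dv\,N)^s$ is the singular part of \eqref{eq:m}.

We use the chain rule for functions of bounded variation \cite[Thm. 3.96]{AFP}. If $u$ is bounded and of bounded variation and $\Phi$ is smooth, then $\Phi(u)$ has bounded variation. The Cantor part of its derivative is that of $u$ composed with the differential of $\Phi$, taken at the approximate limit of $u$. Its jump part is $(\Phi(u^+)-\Phi(u^-))\otimes\mathbf n$ times the $(n-1)$-dimensional Hausdorff measure on the jump set of $u$, where $\mathbf n$ is the normal and $u^\pm$ are the traces.

In a chart, $Z$ is a smooth function of the point, of the Lipschitz function $r$, and of $dr$. By semiconvexity, $dr$ has locally bounded variation, and the singular part of its derivative is symmetric and nonnegative.

Let $L\geq0$ be the density of the Cantor part of the Hessian of $r$. The chain rule applied to $|dr|^2=1$ gives $LN=0$. The corresponding densities of $\dv\,N$ and $\dv\,Z$ are $\tr L$ and \eqref{eq:DZ}. Since $b\geq0$ and $\varphi(v)\geq a_0|\omega|^2$ for unit vectors $v$, the second is at least $a_0|\omega|^2$ times the first.

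On the jump set, the matrix $(dr^+-dr^-)\otimes\mathbf n$ is symmetric and nonnegative. Hence $dr^+-dr^-$ is a positive multiple of $\mathbf n$. Up to a common positive factor, the densities of $\dv\,N$ and $\dv\,Z$ are therefore $|N^+-N^-|^2$ and $\langle\mathcal Z(N^+)-\mathcal Z(N^-),N^+-N^-\rangle$. For unit vectors $v$ and $w$, we have
\begin{align*}
\langle\mathcal Z(v)-\mathcal Z(w),v-w\rangle&=\frac{\varphi(v)+\varphi(w)}2\,|v-w|^2+2b\,|(v-w)\ip\omega|^2\\
&\geq a_0|\omega|^2|v-w|^2.
\end{align*}
This proves \eqref{eq:sing}.

\medskip\noindent
$\bullet$ Step 4: integration. For small $t>0$, let $U_t:=\{t<r<R-t\}$. The function $r$ is smooth near $\partial U_t$, because the set $\{r=t\}$ is empty unless $M$ is isometric to $B$. We integrate \eqref{eq:identity} over $U_t$ and apply the divergence theorem. By \eqref{eq:Qpos}, \eqref{eq:Spos} and \eqref{eq:sing},
$$\int_{U_t}\big(|d\omega|^2+|\delta\omega|^2-\lambda|\omega|^2\big)d\mu_g\geq\int_{U_t}c_0|T|^2d\mu_g+\int_{U_t}a_0|\omega|^2dm+\mathcal F_t,$$
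where $\mathcal F_t$ is the outward flux of $VY-Z$ through $\partial U_t$.

If $M$ is the ball, the flux through $\{r=t\}$ tends to $0$ with $t$, since $VY-Z$ is bounded near the center. On $\{r=R-t\}$, we have $|\omega^\perp|=O(t)$ and $0<a_2\leq C=O(1/t)$, so that $a_2|\omega^\perp|^2\to0$. Moreover, $a_1(R)=\tau_\eps+pH_0V(R)$, because $x(R)=H_0$. On $\partial M$, differentiating $N\ip\omega=0$ gives $N\ip\nabla_{e_i}\omega=-II(e_i)\ip\omega$, and hence
$$\langle Y,N\rangle=X_2-X_1=\langle II^{[p]}\omega,\omega\rangle\geq pH_0|\omega|^2.$$
Thus $\lim_{t\to0}\mathcal F_t\geq-\tau_\eps\int_{\partial M}|\omega|^2d\mu_g$. By monotone convergence, the left-hand side of \eqref{eq:main} exceeds the right-hand side by at least
\begin{equation}\label{eq:deficit}
\int_{\{0<r<R\}}c_0|\nabla\omega-A\omega|^2d\mu_g+\int_{\{0<r<R\}}a_0|\omega|^2dm\geq0.
\end{equation}

\medskip\noindent
$\bullet$ Step 5: the equality case. Suppose that equality holds in \eqref{eq:main} and that $M$ is not isometric to $B$. Then $r>0$ on $M$, so $\{0<r<R\}$ is the interior of $M$. By \eqref{eq:deficit}, $\nabla\omega=A\omega$ almost everywhere. As $A$ is locally bounded in the interior and $\omega$ is smooth, we have $|\nabla\omega|\leq\mathrm{const}\cdot|\omega|$ on each compact subset of the interior. By Gr\"onwall's lemma and connectedness, $\omega$ has no interior zero. Then \eqref{eq:deficit} forces $m=0$.

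The function $F:=\int_0^rs(t)\,dt$ on $M$ therefore satisfies $\dv\nabla F=ns'(r)$ in the sense of distributions. By elliptic regularity, it is of class $C^1$ in the interior. So the identity $|\nabla F|=s(r)>0$ holds at every interior point. This is impossible at a point where $r$ attains its minimum.
\end{proof}

\section{Eigenvalue estimates for the absolute problem}\label{s:abs}

For $1\leq k\leq n$, let
$$\lambda'_{1,k}(M):=\min\left\{\frac{\int_M|\delta\omega|^2d\mu_g}{\int_M|\omega|^2d\mu_g}\ :\ \omega\in\Omega^k(M)\setminus\{0\},\ d\omega=0,\ \nu\ip\omega=0\right\}.$$
By Hodge theory \cite{Sch}, the minimum is attained by a closed eigenform of the absolute problem.

\begin{thm}\label{thm:absolute}
Let $(M^n,g)$ be a compact connected Riemannian manifold with nonempty smooth boundary, and let $1\leq p\leq n-1$, $K\geq0$ and $H_0>0$. Assume that the curvature operator is at least $K$ and that $\sigma_p\geq pH_0$. If $p=n-1\geq2$, assume also that $\sigma_{n-2}\geq(n-2)H_0$. Then
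\begin{equation}\label{eq:closed}
\lambda'_{1,p}(M)\geq\lambda'_{1,p}(B)=p(n-p+1)K+\Lambda(p)
\end{equation}
and
\begin{equation}\label{eq:abs}
\lambda_{1,p}(0,M)\geq\lambda_{1,p}(0,B).
\end{equation}
Equality holds in either inequality if and only if $M$ is isometric to $B$. For $K=0$, both lower bounds equal $H_0^2k^2$, where $k$ is the first positive root of $kJ_{\frac n2+1}(k)=pJ_{\frac n2}(k)$.
\end{thm}

\begin{proof}
Take $\eps=0$. Case (i) of Theorem \ref{thm:main} gives $\lambda'_{1,p}(M)\geq\lambda=p(n-p+1)K+\Lambda(p)$, with strict inequality unless $M$ is isometric to $B$. This applies in particular to $B$, where Proposition \ref{prop:ball} gives the reverse inequality. This proves \eqref{eq:closed} and its equality case.

We also have $\lambda'_{1,p+1}(M)\geq\lambda'_{1,p+1}(B)$, with equality only for $B$. For $p\leq n-2$, this is \eqref{eq:closed} in degree $p+1$, because \eqref{eq:hyp} implies $(\mathrm C_{p+1})$. For $p=n-1$, an admissible $n$-form vanishes on $\partial M$. Kato's inequality then bounds $\lambda'_{1,n}(M)$ below by the first scalar Dirichlet eigenvalue of $M$, and these two numbers coincide on $B$. We conclude by Kasue's theorem \cite{K2}: if the Ricci curvature is at least $(n-1)K$ and the mean curvature is at least $H_0$, then the first Dirichlet eigenvalue is at least that of $B$, with equality only for $B$.

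Let $\omega$ be a first absolute eigenform of degree $p$. Either $\omega$ is closed, or $d\omega$ is a nonzero closed absolute eigenform with the same eigenvalue. Hence
$$\lambda_{1,p}(0,M)\geq\min\big(\lambda'_{1,p}(M),\lambda'_{1,p+1}(M)\big).$$
On $B$ this is an equality. Indeed, a closed eigenform of degree $p$, and the codifferential of a closed eigenform of degree $p+1$, can both be used in \eqref{eq:var}. This proves \eqref{eq:abs} and its equality case.

For $K=0$, the appendix shows that $\Lambda$ is increasing, that $\Lambda(n)=H_0^2j_{\frac n2-1,1}^2$ is the first Dirichlet eigenvalue of $B$, and that $\Lambda(p)=H_0^2k^2$. The last claim follows.
\end{proof}

Combining \eqref{eq:closed} with \eqref{eq:Lambdabound} adds an explicit boundary term to the Gallot-Meyer estimate.

\begin{cor}
Under the assumptions of Theorem \ref{thm:absolute},
$$\lambda'_{1,p}(M)>p(n-p+1)K+p(n-p+2)H_0^2.$$
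\end{cor}

The case $n=3$, $p=2$ describes the resonances of a perfectly conducting cavity.

\begin{cor}\label{cor:maxwell}
Let $\Omega\subset\R^3$ be a bounded smooth domain whose principal curvatures are at least $H_0>0$. Let $E\not\equiv0$ solve
$$\mathrm{curl}\,\mathrm{curl}\,E=\mu E,\quad\dv\,E=0\quad\text{in }\Omega,\qquad\nu\times E=0\quad\text{on }\partial\Omega.$$
Then $\mu\geq k^2H_0^2$, where $k\approx2.7437$ is the first positive root of $\tan k=k/(1-k^2)$. The lowest eigenvalue $\mu$ equals $k^2H_0^2$ if and only if $\Omega$ is a ball of radius $1/H_0$.
\end{cor}

\begin{proof}
The Hodge star identifies these fields with the closed absolute eigenforms of degree $2$, so that \eqref{eq:closed} applies. The equation $kJ_{\frac52}(k)=2J_{\frac32}(k)$ is equivalent to $k\cos k=(1-k^2)\sin k$.
\end{proof}

\begin{remark}
{\rm In degree $p=1$, the Weitzenb\"ock term is the Ricci tensor, and the proof of \eqref{eq:closed} needs only a sectional curvature bound. We do not know whether a Ricci bound would suffice. For the Steklov problem it does not: the comparison of Xia and Xiong \cite{XX} fails under nonnegative Ricci curvature, as J.~Sun, L.~Wang and T.~Wang \cite{SWW} have shown.}
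\end{remark}

\section{Eigenvalue estimates for the Robin Laplacian}\label{s:robin}

In this section $K=0$, so that $B$ is the Euclidean ball of radius $1/H_0$.

\begin{thm}\label{thm:robin}
Let $(M^n,g)$ be a compact connected Riemannian manifold with nonempty smooth boundary and nonnegative curvature operator. Let $1\leq p\leq n-1$, and assume that $\sigma_p\geq pH_0>0$. If $p=n-1\geq2$, assume also that $\sigma_{n-2}\geq(n-2)H_0$. Let $\tau>0$, and suppose that $2p\leq n+1$ or $\tau\geq(p+1)H_0$. Then
$$\lambda_{1,p}(\tau,M)\geq\lambda_{1,p}(\tau,B)=H_0^2k^2,$$
where $k$ is the first positive root of \eqref{eq:secular}. Equality holds if and only if $M$ is isometric to $B$.
\end{thm}

\begin{proof}
For $0<k<j_{\frac n2,1}$, let $\kappa(k):=kJ_{\frac n2+1}(k)/J_{\frac n2}(k)$. By the appendix, $\kappa(k)$ increases from $0$ to $n$ on $(0,j_{\frac n2-1,1})$. By \eqref{eq:besselkappa}, Equation \eqref{eq:secular} is equivalent on this interval to
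\begin{equation}\label{eq:taukappa}
\frac\tau{H_0}=\frac{k^2(\kappa-p)}{\kappa(n-\kappa)}.
\end{equation}
The right-hand side is nonpositive for $\kappa\leq p$ and tends to $+\infty$ as $\kappa\to n$. So the first positive root $k$ of \eqref{eq:secular} exists and satisfies $p<\kappa(k)<n$.

Choose $\eps:=(\kappa(k)-p)/q\in(0,1)$. Then $\lambda=\Lambda(\kappa)=H_0^2k^2$. Since $\frac{\eps}{1-\eps}=\frac{\kappa-p}{n-\kappa}$, Equation \eqref{eq:taukappa} says that $\tau_\eps=\tau$.

We check condition (ii) of Theorem \ref{thm:main}. If $2p\leq n+1$, then $p+1\leq q+2$, and the condition follows from \eqref{eq:theta0}. If $\tau\geq(p+1)H_0$, it follows from
$$\theta_0=\frac{(1-\eps)\kappa H_0^2}{\lambda}=\frac{\eps H_0}{\tau}<\frac1{p+1}.$$
Applying Theorem \ref{thm:main} to a minimizer of \eqref{eq:var}, we get $\lambda_{1,p}(\tau,M)\geq\lambda$, with strict inequality unless $M$ is isometric to $B$. This applies to $B$ itself, and Proposition \ref{prop:ball} then gives $\lambda_{1,p}(\tau,B)=\lambda$.
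\end{proof}

\begin{remark}
{\rm Let $\lambda_1(\tau,B)$ denote the first scalar Robin eigenvalue of $B$. It equals $H_0^2t^2$, where $t\in(0,j_{\frac n2-1,1})$ is the point at which the increasing function $tJ_{\frac n2}(t)/J_{\frac n2-1}(t)$ takes the value $\tau/H_0$. For the root $k$ of Theorem \ref{thm:robin}, we deduce from \eqref{eq:besselkappa}, \eqref{eq:taukappa} and \eqref{eq:Lambdabound} that
$$\frac{kJ_{\frac n2}(k)}{J_{\frac n2-1}(k)}=\frac{k^2}{n-\kappa}=\frac\tau{H_0}+\frac{pk^2}{\kappa(n-\kappa)}>\frac{\tau}{H_0}+p.$$
Hence $H_0^2k^2>\lambda_1(\tau+pH_0,B)$. The optimal bound is therefore more than twice the bound $\frac12\lambda_1(\tau,B)$ of \cite[Cor. 5.7]{EGH}.}
\end{remark}

\begin{remark}
{\rm When $2p>n+1$ and $0<\tau<(p+1)H_0$, the identity \eqref{eq:identity} and Steps 3 and 4 of its analysis still have all their curvature terms of the right sign. The only obstacle is that $Q$ may be indefinite near the boundary. Our proof covers those parameters in this range for which $\theta_0\leq\frac1{p+1}$. For the others, we obtain only $\lambda_{1,p}(\tau,M)\geq\lambda_{1,p}(0,B)$, from Theorem \ref{thm:absolute} and monotonicity in $\tau$.}
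\end{remark}

\section{Appendix}

We first prove the inequalities in \eqref{eq:gamma}. Recall that $h>0$ on $(0,R]$.

\begin{lem}\label{lem:gamma}
Let $f$ be a positive solution of \eqref{eq:f} with $\Lambda>0$, and let $\gamma=-f'/f$. Then, on $(0,R]$,
$$0<h\gamma<\gamma'\leq\gamma^2+\frac{K+h^2}{h}\,\gamma.$$
\end{lem}

\begin{proof}
Integrating \eqref{eq:f} gives
\begin{equation}\label{eq:fint}
-s(r)^{n+1}f'(r)=\Lambda\int_0^rf(t)s(t)^{n+1}dt,
\end{equation}
so $\gamma>0$. The function $\chi:=\gamma'-h\gamma=\Lambda-(n+2)h\gamma+\gamma^2$ is bounded near $0$ and satisfies
$$\big(s^{n+2}f^2\chi\big)'=s^{n+2}f^2\big((n+2)K\gamma+2h\gamma^2\big)>0.$$
Hence $\chi>0$. For the upper bound, substitute $s(t)=us(r)$ in \eqref{eq:fint}. This yields
$$f(r)\gamma(r)h(r)=\Lambda\int_0^1f\big(s^{-1}(us(r))\big)\,u^{n+1}\left(\frac{1-Ks(r)^2}{1-Ku^2s(r)^2}\right)^{1/2}du.$$
For fixed $u$, the integrand is nonincreasing in $r$, because $f$ decreases and $K\geq0$. Therefore $(\log(f\gamma h))'\leq0$, which is the claimed inequality.
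\end{proof}

For the properties of Bessel functions used below, we refer to \cite{W}. We denote by $j_{\mu,l}$ the $l$-th positive zero of $J_\mu$. When $K=0$, the solutions of the differential equation in \eqref{eq:f} that are regular at $0$ are the multiples of $r^{-\frac n2}J_{\frac n2}(\sqrt\Lambda\,r)$. With $k=\sqrt\Lambda/H_0$, positivity of $f$ means that $k<j_{\frac n2,1}$, and the boundary condition becomes
$$\kappa=\frac{kJ_{\frac n2+1}(k)}{J_{\frac n2}(k)}=\sum_{l\geq1}\frac{2k^2}{j_{\frac n2,l}^2-k^2}.$$
The right-hand side increases from $0$ to $\infty$ on $(0,j_{\frac n2,1})$. Thus $\Lambda(\kappa)=H_0^2k^2$ is an increasing function of $\kappa$. Finally, the recurrence relation $J_{\frac n2-1}(k)+J_{\frac n2+1}(k)=\frac nkJ_{\frac n2}(k)$ gives
\begin{equation}\label{eq:besselkappa}
n-\kappa=\frac{kJ_{\frac n2-1}(k)}{J_{\frac n2}(k)},
\end{equation}
so that $\kappa=n$ corresponds to $k=j_{\frac n2-1,1}$.

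\end{document}
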